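\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Dimensional crossover of exciton transport on long-range interacting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classical and quantum return probabilities on long-range
interacting cycles (LRICs), whose bonds have lengths $1$ and $m$. Xu found
different power laws for small and large $m$ and left the intermediate region
open. We prove asymptotic formulas whose errors are uniform in all $m\geq2$.
For $m=t^{\mu}$, the classical return probability decays with exponent
$1/2+\min(\mu,1/2)$ and the time-averaged quantum one with exponent
$1+\min(\mu,1)$. The usual doubling of the exponent therefore fails exactly
for $0<\mu<1$. The quantum crossover proceeds through Airy-shaped echoes of
height $t^{-5/3}$. At long times, the rescaled quantum return probability has
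a limiting distribution, which tends to the exponential law for large even $m$
and to the Porter--Thomas law for large odd $m$. Finally, we show that the
highest quantum maxima decay as $L_m/t$, and we find $L_m$ exactly for odd
prime $m$. Along a set of integers of density one, $L_m$ tends to $1/\pi$, the
value for a chain without long-range bonds.
\end{abstract}
\maketitle

\section{Introduction}

Continuous-time quantum walks (CTQWs) are a standard model of coherent exciton
transport on networks~\cite{FG,MBrev}. Their efficiency is commonly compared
with that of classical diffusion through the decay of the return
probability~\cite{MB}. This decay is governed by the singularities of the
density of states~\cite{MB,TKB}. On hypercubic lattices the quantum exponent
is twice the classical one. On a ring, hopping rates that decay at least as
fast as the inverse square of the distance leave the quantum exponent
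unchanged~\cite{MPB}.

Xu~\cite{Xu} introduced long-range interacting cycles (LRICs), in which a ring
is given extra bonds of one fixed length $m$. Using the stationary phase
approximation (SPA), Xu obtained the classical and quantum laws $t^{-1/2}$ and
$t^{-1}$ for small $m$, and $t^{-1}$ and $t^{-2}$ for large $m$. The scaling
for intermediate $m$, and the relation between the exponents and $m$, were
posed as open questions. Later work on LRICs addressed mixing and
decoherence~\cite{SR}. The return amplitude is a two-variable generalized
Bessel function. Asymptotic results for such functions are given in
Refs.~\cite{KKW,KH}, but with the index $m$ held fixed, so they do not reach
the intermediate region. Classical heat kernels on discrete tori and circulant
graphs are analyzed through theta functions in Refs.~\cite{CJK,Louis}.

In this paper, we answer both questions with formulas that hold uniformly in
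$m$. The classical formula follows from standard tools and is needed for the
comparison. The main results are quantum mechanical and concern the mean, the
peaks and the distribution of the return probability. Long-time distributions
and suprema depend on the rational relations among the energies~\cite{Cou},
and rational independence is often assumed~\cite{CV,MMF}. For LRICs we prove
the independence that is required.

The paper is arranged as follows. Section~II defines the model. Section~III
gives the scaling of the transport for arbitrary $m$, and Sec.~IV describes
the long-time fluctuations. Section~V contains the conclusions. All proofs are
in the Appendices.

\section{Structure of LRICs and return probabilities}

In the LRIC $G(N,m)$, node $j$ is joined to $j\pm1$ and $j\pm m$ modulo $N$.
The Hamiltonian $H$ is the graph Laplacian. The classical and quantum
propagators are $e^{-tH}$ and $e^{-itH}$. The Bloch energies are
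$4-2\phi(\theta)$, where
\[
\phi(\theta)=\cos\theta+\cos m\theta .
\]
As in Ref.~\cite{Xu}, we study the scaling in the limit $N\to\infty$. The
return probabilities are then
\begin{equation}\label{def}
p_m(t)=\frac1{2\pi}\int_0^{2\pi}e^{-4t+2t\phi(\theta)}d\theta,\qquad
\pi_m(t)=|A(2t)|^2,\qquad
A(x)=\frac1{2\pi}\int_0^{2\pi}e^{ix\phi(\theta)}d\theta .
\end{equation}
For finite $N$, each integral is replaced by the sum of the Fourier
coefficients of its integrand whose orders are multiples of $N$. Shifting the
contour by $\pm i/m$ bounds the coefficient of order $j$ by $e^{4t-|j|/m}$.
The finite-size correction is thus $O(e^{-N/(5m)})$ for $1\leq t\leq N/(5m)$.

The infinite graph is the square lattice with the points $(a,b)$ and
$(a+m,b-1)$ identified. It is a helical tube of circumference
$\sqrt{m^2+1}$.

Throughout, $m\geq2$ is an integer. The positive constants $c,C$ and those
implied by $O$ and $\asymp$ are absolute unless a subscript indicates
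otherwise. In particular, they do not depend on $m$.

\section{Efficiency of the transport on LRICs}

\subsection{Analytical results}

The function $\phi$ has $2m$ stationary points
$0=\theta_0<\theta_1<\dots<\theta_{2m-1}<2\pi$. Put
\begin{equation}\label{S}
\epsilon_j=(-1)^j,\quad v_j=\phi(\theta_j),\quad
a_j=|\phi''(\theta_j)|^{-1/2},\quad
S(x)=\sum_{j=0}^{2m-1}a_j\,e^{i(xv_j-\epsilon_j\pi/4)} .
\end{equation}
Although the number of stationary points grows with $m$, the error of the SPA
does not. For $x\geq1$ we have (see Appendix~A)
\begin{equation}\label{spa}
\tilde S(x):=\sqrt{2\pi x}\,A(x)=S(x)+O(1/x),\qquad
4\pi t\,\pi_m(t)=|\tilde S(2t)|^2 .
\end{equation}
Two constants built from the amplitudes $a_j$ will appear:
\begin{align}
\kappa_m&=\frac m4\Big(a_0^2+a_m^2+4\sum_{j=1}^{m-1}a_j^2\Big)
=1-\frac1{2m}+O(m^{-2}),\label{kappa}\\
\Gamma_m&=\frac1{4\pi}\Big(\sum_{j=0}^{2m-1}a_j\Big)^2
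=\frac1\pi+O(m^{-2}).\label{Gamma}
\end{align}

\subsection{Classical and quantum scaling for arbitrary $m$}

For all $m\geq2$ and $t\geq1$, the classical return probability is (see
Appendix~B)
\begin{equation}\label{cl}
p_m(t)=\frac{1+O(1/t)}{4\pi t}\sum_{k=-\infty}^{\infty}e^{-k^2(m^2+1)/(4t)} .
\end{equation}
It passes from $(4\pi t)^{-1}$ to $[4\pi(m^2+1)t]^{-1/2}$ at times of order
$m^2$.

The quantum return probability oscillates, so we first consider its average
\[
\bar\pi_m(T)=\frac3{T^3}\int_0^Tt^2\,\pi_m(t)\,dt .
\]
The weight $t^2$ keeps the initial transient from dominating. Our main result
is that, \emph{for all $m\geq2$ and $T\geq2$} (see Appendix~C),
\begin{equation}\label{main}
\bar\pi_m(T)=\frac{3\kappa_m}{8\pi^2T^2}\,F\!\Big(\frac{2T}m\Big)
\Big[1+O\big(T^{-1/6}\ln T\big)\Big],\qquad
F(z)=3+8\sum_{1\leq k<z}\sqrt{1-\frac{k^2}{z^2}} .
\end{equation}
The function $F$ equals $3$ for $z\leq1$, has a square-root singularity at
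every positive integer, and satisfies $F(z)=2\pi z+O(1)$. The quantum
crossover thus starts sharply at $T=m/2$. For $T\gg m$, the average approaches
$3\kappa_m/(2\pi mT)$.

Equations~(\ref{cl}) and (\ref{main}) give, for large $t$ and all $m$,
\begin{equation}
p_m(t)\asymp\frac1{\sqrt t\,\min(\sqrt t,m)},\qquad
\bar\pi_m(t)\asymp\frac1{t\,\min(t,m)} .
\end{equation}
Taking a difference of $T^3\bar\pi_m(T)$ shows that the unweighted average of
$\pi_m$ over $[t,2t]$ has the same order as $\bar\pi_m(t)$. If $t\to\infty$
and $\ln m/\ln t\to\mu\in[0,\infty]$, then
\begin{equation}\label{exponents}
-\frac{\ln p_m(t)}{\ln t}\to\frac12+\min\Big(\mu,\frac12\Big),\qquad
-\frac{\ln\bar\pi_m(t)}{\ln t}\to1+\min(\mu,1).
\end{equation}
This is the relation asked for in Ref.~\cite{Xu}. The two regimes found there
are $\mu=0$ and $\mu\geq1$, and they are the only ones in which the quantum
exponent is twice the classical one. The ratio falls to $3/2$ at $\mu=1/2$.

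Physically, the coherent exciton travels around the tube in a time of order
$m$, whereas diffusion needs a time of order $m^2$. For $m\ll t\ll m^2$, the
quantum decay is already one-dimensional and the classical decay is still
two-dimensional. Both are then proportional to $1/t$.

\subsection{Echoes in the quantum return probability}

The beginning of the crossover can be described without averaging (see
Appendix~C). Fix $\eta>0$. For $1\leq t\leq(1/2-\eta)m$,
\begin{equation}\label{early}
\pi_m(t)=\frac{(1+\sin4t)^2}{4\pi^2t^2}+O_\eta(t^{-5/2}).
\end{equation}
This is the square-lattice law. It corrects the numerator $\sin^24t$ in
Eq.~(19) of Ref.~\cite{Xu}.

For later times, let $k$ be an integer nearest to $2t/m$, and let $\eta_m$ be
any sequence tending to zero. As $m\to\infty$, uniformly for
$m/4<t\leq\eta_mm^{6/5}$,
\begin{equation}\label{echo}
t^{5/3}\pi_m(t)=\frac4\pi\cos^2\Big(2t-\frac\pi4-\frac{k\pi}2\Big)\,
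\mathrm{Ai}^2\Big(\frac{km-2t}{t^{1/3}}\Big)+o(1).
\end{equation}
An echo occurs each time the wave front completes a turn around the tube. Its
width is of order $t^{1/3}$, and its height is asymptotic to
$(4/\pi)(\max\mathrm{Ai})^2t^{-5/3}\approx0.365\,t^{-5/3}$. The Airy front
itself is familiar from state transfer along chains~\cite{Bose}. On LRICs it
gives the maxima a third exponent, $5/3$, between the values $2$ and $1$.

\section{Long-time fluctuations on LRICs}

\subsection{Limiting distributions}

Fix $m$, choose $t$ uniformly in $[0,T]$, and let $T\to\infty$. The quantity
$\pi mt\,\pi_m(t)$ converges in distribution to a random variable $Z_m$ with
mean $\kappa_m$. For every $z\geq0$ (see Appendix~D),
\begin{equation}\label{law}
\mathrm{Prob}(Z_m>z)\longrightarrow
\begin{cases}
e^{-z}, & m\to\infty\ \text{through even values},\\[2pt]
\mathrm{erfc}\sqrt{z/2}, & m\to\infty\ \text{through odd values}.
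\end{cases}
\end{equation}
These are the exponential and Porter--Thomas laws. The parity matters because
the graph is bipartite for odd $m$, which makes $A(x)$ real.

\subsection{Envelope of the maxima}

The efficiency criterion of Ref.~\cite{MB} uses the envelope of the quantum
return probability. Its long-time coefficient is
\[
L_m=\limsup_{t\to\infty}t\,\pi_m(t).
\]
For the nearest-neighbor chain the return probability is $J_0(2t)^2$, and this
coefficient is $1/\pi$. For LRICs we obtain the following results (see
Appendix~E). For every $m$ we have $L_m\leq\Gamma_m$, and for all sufficiently
large $m$ we have $L_m>0.8/\pi$. Moreover,
\begin{equation}\label{prime}
L_m=\Gamma_m\qquad\text{if $m$ is an odd prime}.
\end{equation}
More generally, if an odd prime $\ell$ divides $m$ exactly once, then
\begin{equation}\label{envelope}
L_m=\frac1\pi+O\Big(\frac{d(m-1)}{\ell}\Big),
\end{equation}
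where $d(n)$ is the number of divisors of $n$. Consequently $L_m\to1/\pi$
along a set of integers of density one.

The long-range bonds thus lower the long-time average by a factor of order
$m$, but for almost all $m$ they leave the envelope asymptotically unchanged.
In particular, the law $t^{-2}$ is a transient for every fixed $m$.

\section{Conclusions and Discussions}

We have obtained the classical and the averaged quantum return probability on
LRICs for every interaction range, with explicit crossover functions and
uniform error bounds. The two crossovers occur on the different time scales
$m^2$ and $m$, which breaks the doubling of the exponent. The quantum maxima
decay first as $t^{-2}$, then as $t^{-5/3}$, and ultimately as $t^{-1}$. The
long-time fluctuations follow one of two laws, selected by the parity of $m$.

Some finer questions remain. Equation~(\ref{main}) covers all times, but the
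individual peaks have been described only for $t=o(m^{6/5})$ and, through
$L_m$, for $t\to\infty$. We have also not proved that $L_m\to1/\pi$ along all
integers. The finite-size asymmetry and the trapping problem of
Ref.~\cite{Xu} are not treated here.

\appendix

\section{The SPA with a uniform error}

The equation $\phi'(\theta)=0$ holds exactly when, for some integer $j$,
\[
m\theta+\epsilon_j\arcsin(m^{-1}\sin\theta)=\pi j .
\]
The left side is strictly increasing, so each $j$ gives one solution
$\theta_j$. We have $\theta_0=0$, $\theta_m=\pi$,
$\theta_{2m-j}=2\pi-\theta_j$ and $|\theta_j-\pi j/m|\leq\pi/(3m^2)$. With
$c_j=\cos\theta_j$,
\begin{equation}\label{vj}
v_j=c_j+\epsilon_j\sqrt{1-(1-c_j^2)/m^2}
=\epsilon_j+\cos\frac{\pi j}m+O(m^{-2}).
\end{equation}
The second derivative $\phi''(\theta_j)=-c_j-m^2\cos m\theta_j$ has the sign
$-\epsilon_j$, and
\begin{equation}\label{aj}
a_j=m^{-1}[1+O(m^{-2})],\qquad a_j\asymp m^{-1}.
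\end{equation}
This gives the estimates in Eqs.~(\ref{kappa}) and (\ref{Gamma}). The terms
$j$ and $2m-j$ of $S$ are equal. For odd $m$ we also have
$\theta_{m-j}=\pi-\theta_j$ and $v_{m-j}=-v_j$, so the terms $j$ and $m-j$ are
complex conjugates.

To prove Eq.~(\ref{spa}), fix a smooth function $\chi$ that equals $1$ for
$|\psi|\leq\pi/3$, vanishes for $|\psi|\geq2\pi/3$, and satisfies
$\sum_j\chi(\psi-\pi j)=1$. Then
\[
A(x)=\frac1{2\pi m}\sum_{j=0}^{2m-1}\int\chi(\psi)e^{ix\Phi_j(\psi)}d\psi,
\qquad \Phi_j(\psi)=\epsilon_j\cos\psi+\cos\frac{\pi j+\psi}m .
\]
Every derivative of $\Phi_j$ is bounded by $2$. Also $|\Phi_j''|\geq1/4$ for
$|\psi|\leq\pi/3$, and $|\Phi_j'|\geq(\sqrt3-1)/2$ on the rest of the support
of $\chi$. The only stationary point is $m\theta_j-\pi j\in[-\pi/6,\pi/6]$.
Under these bounds, the stationary phase theorem~\cite{Hor} gives the $j$th
integral as
\[
\sqrt{2\pi/x}\;m\,a_j\,e^{i(xv_j-\epsilon_j\pi/4)}+O(x^{-3/2}),
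\]
uniformly in $j$ and $m$. The prefactor $1/m$ compensates for the number of
terms, and Eq.~(\ref{spa}) follows.

We also need the gaps
$\delta_j=\min\{|v_j-v_l|:0\leq l\leq m,\ l\neq j\}$ for $0\leq j\leq m$. We
claim that
\begin{equation}\label{gap}
\delta_j\geq c\,[1+\min(j,m-j)]\,m^{-2}.
\end{equation}
The functions $f_\pm(y)=y\pm\sqrt{1-(1-y^2)/m^2}$ have derivative at least
$3/4$ on $[-1,1]$, and $f_+(-1)=f_-(1)=0$. If $j$ and $l$ have the same
parity, then $|v_j-v_l|\geq\frac34|c_j-c_l|$. This suffices, since consecutive
$\theta_j$ are at least $2\pi/(3m)$ apart. If the parities differ, then
$|v_j-v_l|=|v_j|+|v_l|$. Here $|v_j|\geq\frac38\sin^2\theta_j$, and the value
with odd index has modulus at least $\frac34(1-\cos\theta_1)$. This proves
Eq.~(\ref{gap}).

\section{Calculation of the classical $p_m(t)$}

Let $h(k)$ be the $k$th Fourier coefficient of $e^{-2t(1-\cos\theta)}$, and
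let $g(k)=(4\pi t)^{-1/2}e^{-k^2/(4t)}$. Equation~(\ref{def}) gives the image
sum
\[
p_m(t)=\sum_kh(k)h(mk).
\]
The difference $h(k)-g(k)$ is the Fourier coefficient of the periodic function
\[
R(\theta)=e^{-2t(1-\cos\theta)}-\sum_le^{-t(\theta+2\pi l)^2}.
\]
For $|\theta|\leq\pi$ and $t\geq1$, Taylor's formula yields
\[
|R|\leq Ct\theta^4e^{-ct\theta^2}+Ce^{-ct},\qquad
|R''|\leq C(t\theta^2+t^3\theta^6)e^{-ct\theta^2}+Ce^{-ct}.
\]
Thus $\int|R|=O(t^{-3/2})$ and $\int|R''|=O(t^{-1/2})$. Two integrations by
parts give
\[
|h(k)-g(k)|\leq\frac{Ct^{-3/2}}{1+k^2/t},\qquad
h(k)+g(k)\leq\frac{Ct^{-1/2}}{1+k^2/t}.
\]
Therefore
\[
\Big|p_m(t)-\sum_kg(k)g(mk)\Big|\leq\frac C{t^2}\sum_k\frac1{1+m^2k^2/t}
\leq\frac C{t^2}\Big(1+\frac{\sqrt t}m\Big).
\]
Since $\sum_kg(k)g(mk)\asymp t^{-1}(1+\sqrt t/m)$, this proves
Eq.~(\ref{cl}).

\section{Calculation of the quantum $\pi_m(t)$}

\subsection{Expansion in winding numbers}

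Put $\beta=x-\pi/4$. By Eqs.~(\ref{spa}), (\ref{vj}) and (\ref{aj}), for
$x\geq1$,
\begin{equation}\label{S0err}
\tilde S(x)=S_0(x)+O\Big(\frac1x+\frac x{m^2}\Big),\qquad
S_0(x)=\frac1m\sum_{j=0}^{2m-1}e^{i\epsilon_j\beta+ix\cos(\pi j/m)} .
\end{equation}
The error is $O(x^{-2/3})$ when $x\leq m^{6/5}$. Insert
$e^{ix\cos\theta}=\sum_\nu i^\nu J_\nu(x)e^{i\nu\theta}$ and sum over even and
odd $j$ separately. Only multiples of $m$ survive:
\begin{equation}\label{S0}
S_0(x)=2\cos\beta\,J_0(x)
+4\sum_{k\geq1}i^{k(m+1)}\cos\Big(\beta-\frac{k\pi}2\Big)J_{km}(x).
\end{equation}

For $\nu=km$ with $k\geq0$, set $x_k=\nu+\nu^{1/3}$. For $x\geq x_k$ define
\[
\omega_k(x)=\sqrt{1-\nu^2/x^2},\qquad
\xi_k(x)=\int_\nu^x\omega_k(y)\,dy-\frac\pi4,\qquad
B_k(x)=\sqrt{\frac2{\pi x\omega_k}}\cos\xi_k ,
\]
and put $B_k(x)=0$ for $x<x_k$. We use the standard uniform
estimates~\cite{Olver,Landau}
\begin{align*}
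|J_\nu(x)|&\leq Cx^{-1/3}, && x\geq1,\\
|J_\nu(x)|&\leq C\nu^{-1/3}e^{-c(\nu-x)^{3/2}\nu^{-1/2}}, && 1\leq x\leq\nu,\\
J_\nu(x)&=B_k(x)+O\big(x^{-3/2}\omega_k^{-7/2}\big), && x\geq\max(1,x_k).
\end{align*}
Since $\omega_k^2\geq(x-\nu)/x$, they combine into one bound, valid for all
$x\geq1$:
\begin{equation}\label{bessel}
|J_{km}(x)-B_k(x)|\leq Cx^{-1/3}\big(1+x^{-1/3}|x-km|\big)^{-7/4}.
\end{equation}

\subsection{Early times and echoes}

If $x\leq(1-2\eta)m$, Eq.~(\ref{bessel}) shows that the terms $k\geq1$ of
Eq.~(\ref{S0}) sum to $O_\eta(x^{-3/2})$. Hence
$\tilde S=\sqrt{2/(\pi x)}\,(1+\sin2x)+O_\eta(1/x)$, which gives
Eq.~(\ref{early}).

Now let $m/2<x=o(m^{6/5})$, and let $km$ be a multiple of $m$ nearest to $x$.
All other multiples satisfy $|x-lm|\geq m/2$. When $B_l(x)\neq0$, it is
bounded by $Cx^{-1/4}(x-lm)^{-1/4}$. Thus
\[
\sum_{l\neq k}|J_{lm}(x)|\leq C\big(x^{1/2}m^{-1}+x^{1/4}m^{-7/4}\big)
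=o(x^{-1/3}).
\]
For the remaining term put $t=x/2$ and $s=(km-2t)/t^{1/3}$. The transition
formula~\cite{Olver} states that $t^{1/3}J_{km}(2t)=\mathrm{Ai}(s)+o(1)$,
uniformly for bounded $s$. By Eq.~(\ref{bessel}) and the bound on $B_k$, the
left side is $O(|s|^{-1/4})$ for large $|s|$, as is $\mathrm{Ai}(s)$. The
formula is therefore uniform in all $s$. Equations~(\ref{spa}), (\ref{S0err})
and (\ref{S0}) now give Eq.~(\ref{echo}).

\subsection{The time average}

Put $X=2T$, $K=X/m$ and $\|f\|^2=\int_1^Xx|f(x)|^2dx$. By Eq.~(\ref{spa}),
\[
\int_0^Tt^2\pi_m(t)\,dt=\frac{\|\tilde S\|^2}{16\pi}+O(1).
\]
Since $F(K)\asymp1+K$, it suffices to prove
\begin{equation}\label{goal}
\|\tilde S\|^2=\frac{\kappa_m}\pi XF(K)\big[1+O(X^{-1/6}\ln X)\big].
\end{equation}

\emph{Case 1: $X\geq m^{6/5}$, that is, $K\geq X^{1/6}$.} The mean value
theorem of Montgomery and Vaughan~\cite{MV} states that, for distinct real
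frequencies $v_j$ with gaps $\delta_j$,
\[
\int_0^Y\Big|\sum_jb_je^{iv_jx}\Big|^2dx
=\sum_j|b_j|^2\big[Y+O(\delta_j^{-1})\big].
\]
Merge the equal terms of $S$, so that the frequencies are $v_0,\dots,v_m$.
Equations~(\ref{aj}) and (\ref{gap}) give
$\int_0^Y|S|^2dx=4\kappa_mY/m+O(\ln m)$ for every $Y>0$. Integrating by parts,
\[
\|S\|^2=2\kappa_mXK+O(X\ln m).
\]
Also $\|\tilde S-S\|^2=O(\ln X)$ and $F(K)=2\pi K+O(1)$. These estimates prove
Eq.~(\ref{goal}) in this case.

\emph{Case 2: $X<m^{6/5}$, that is, $K<X^{1/6}$.} Here
$\kappa_m=1+O(X^{-5/6})$. Let $S_1$ be the sum (\ref{S0}) with each $J_{km}$,
$k\geq0$, replaced by $B_k$. Equations~(\ref{S0err}) and (\ref{bessel}) give,
on $[1,X]$,
\[
|\tilde S-S_1|\leq Cx^{-2/3}+Cx^{-1/3}\rho(x),\qquad
\rho(x)=\sum_{k\in\mathbb Z}\big(1+X^{-1/3}|x-km|\big)^{-7/4}.
\]
The function $\rho$ has period $m$. It is bounded because $m\geq X^{1/3}$, and
its integral over a period is $O(X^{1/3})$. Hence
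\begin{equation}\label{L2}
\|\tilde S-S_1\|^2\leq C(1+K)X^{2/3}.
\end{equation}

Next we expand all cosines in
\[
\sqrt{\frac{\pi x}2}\,S_1=1+\cos2\beta
+4\sum_{k\geq1,\ x_k\leq x}i^{k(m+1)}\omega_k^{-1/2}
\cos\Big(\beta-\frac{k\pi}2\Big)\cos\xi_k
\]
into exponentials. The part $k=0$ gives three exponentials, with moduli
$1,\frac12,\frac12$. Each $k\geq1$ gives four, with modulus
$\omega_k^{-1/2}$. In all cases the derivative of the phase is of the form
$\pm1\pm\omega_k$, with $\omega_0=1$.

A primitive of $1/\omega_k$ is $\sqrt{x^2-k^2m^2}$. The diagonal terms of
$\|S_1\|^2$ therefore sum to
\begin{equation}\label{diag}
\frac1\pi\Big[3(X-1)+8\sum_{k\geq1,\ x_k<X}\int_{x_k}^X\frac{dx}{\omega_k}\Big]
=\frac{XF(K)}\pi+O\big(1+KX^{2/3}\big).
\end{equation}

The cross terms within $k=0$ contribute $O(1)$. Any other cross term has
indices $0\leq k\leq l$ with $1\leq l\leq K$, and is an integral over
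$[x_l,X]$. On this interval $\omega_k\geq\omega_l\geq cX^{-1/3}$, so its
amplitude is monotone and $O(X^{1/3})$. Up to sign, the derivative of its
phase is one of
\[
\omega_k+\omega_l,\qquad
\omega_k-\omega_l=\frac{(l^2-k^2)m^2}{x^2(\omega_k+\omega_l)}\quad(k<l),\qquad
2\pm(\omega_k+\omega_l),\qquad 2\pm(\omega_k-\omega_l).
\]
Each of these functions is monotone. Each is at least
$c\min(X^{-1/3},K^{-2})$, because $\omega_k-\omega_l\geq1/(2K^2)$ for $k<l$,
and $2-\omega_k-\omega_l\geq1-\omega_l\geq1/(2K^2)$. One integration by parts
bounds the term by $CX^{1/3}(X^{1/3}+K^2)$. There are $O(K^2)$ such terms, and
their total is
\[
O\big(K^2X^{2/3}+K^4X^{1/3}\big)=O\big(KX^{5/6}\big).
\]
Together with Eq.~(\ref{diag}), this gives
$\|S_1\|^2=\pi^{-1}XF(K)[1+O(X^{-1/6})]$. Equation~(\ref{L2}) and the triangle
inequality yield Eq.~(\ref{goal}). This completes the proof of
Eq.~(\ref{main}).

\section{Calculation of the limiting distributions}

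Put $n=m-1$. Let $\mathcal J=\{1,\dots,n\}$ for even $m$ and
$\mathcal J=\{1,\dots,n/2\}$ for odd $m$. The numbers $y_j=2c_j\in(-2,2)$,
$1\leq j\leq n$, are all the roots of
\begin{equation}\label{P}
P(y)=m\,U_n(y/2)+1,
\end{equation}
where $U_n$ is the Chebyshev polynomial of the second kind. The polynomial
$U_n(y/2)$ is monic with integer coefficients. Hence $\gamma y_j$ is an
algebraic integer, where $\gamma=m^{1/n}\leq2$.

The squares $y_j^2$, $j\in\mathcal J$, are distinct. For even $m$ this follows
from $P(y)+P(-y)=2$, and for odd $m$ from $y_j>0$.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix a positive integer $D$. For all
sufficiently large $m$, there is no relation $\sum_{j\in\mathcal J}r_jv_j=0$
with integers $r_j$ such that $0<\sum|r_j|\leq D$.}

\medskip\noindent\emph{Proof.} We use a norm argument in the spirit of Runge's
method. Suppose that such a relation exists, and keep only the indices with
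$r_j\neq0$. Define
\[
Q(\lambda)=\prod_{\sigma}\ \sum_jr_j
\Big(y_j+\sigma_j\sqrt{4-\lambda(4-y_j^2)}\Big)=\sum_iQ_i\lambda^i ,
\]
where the product runs over all choices of signs $\sigma_j=\pm1$. The product
is even in each square root, so $Q$ is a polynomial of degree at most $2^D$.
Each $Q_i$ is an integer polynomial in the $y_j$, of degree at most $2^D$ and
with coefficients $O_D(1)$. Galois conjugation permutes the roots of $P$, so
all conjugates of $Q_i$ are $O_D(1)$.

The square roots have Taylor series at $\lambda=0$ with the distinct finite
radii of convergence $4/(4-y_j^2)$. No factor can therefore vanish
identically, and $Q\not\equiv0$. On the other hand, Eq.~(\ref{vj}) shows that
the factor with $\sigma_j=\epsilon_j$ vanishes at $\lambda=m^{-2}$.

Let $Q_s$ be the first nonzero coefficient. Then
$Q_s=-\sum_{i>s}Q_i\,m^{-2(i-s)}$, and this identity is preserved by
conjugation. All conjugates of the nonzero algebraic integer
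$\gamma^{2^D}Q_s$ are thus $O_D(m^{-2})$. For large $m$ its norm has modulus
less than one, which is impossible. \hfill$\square$

\medskip
By Eq.~(\ref{spa}), $\pi mt\,\pi_m(t)=|\frac12\sqrt m\,S(2t)|^2+o(1)$ as
$t\to\infty$ at fixed $m$. A trigonometric sum has a limiting distribution by
the Kronecker--Weyl theorem, so $Z_m$ exists. Its mean is $\kappa_m$, since
$v_0,\dots,v_m$ are distinct.

Put $\varphi_j=xv_j-\epsilon_j\pi/4$. The symmetries in Appendix~A give
$\frac12\sqrt m\,S=G+O(m^{-1/2})$, where
\[
G=\sum_{j\in\mathcal J}\sqrt m\,a_je^{i\varphi_j}\quad(m\text{ even}),\qquad
G=\sum_{j\in\mathcal J}2\sqrt m\,a_j\cos\varphi_j\quad(m\text{ odd}).
\]
Expand a fixed moment $G^a\bar G^b$ and average over $x$. Only terms of total
frequency zero survive. By Lemma~1 with $D=a+b$, for large $m$ the result is
exactly the moment obtained with independent uniform phases $\varphi_j$.

With independent phases, the summands are centered and $O(m^{-1/2})$, and the
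mean of $|G|^2$ tends to $1$. The moments therefore converge to those of a
standard circular complex Gaussian for even $m$, and of a standard real
Gaussian for odd $m$. Gaussian laws are determined by their moments. Taking
the squared modulus gives Eq.~(\ref{law}).

\section{Calculation of the envelope}

Since $S$ is almost periodic, Eq.~(\ref{spa}) gives
\begin{equation}\label{sup}
L_m=\frac1{4\pi}\sup_x|S(x)|^2\leq\Gamma_m .
\end{equation}
As $m\to\infty$, Eqs.~(\ref{vj}) and (\ref{aj}) show that $S(1/2)$ tends to
$2\cos(\pi/4-1/2)J_0(1/2)$. The cosine exceeds $0.959$ and
$J_0(1/2)\geq15/16$. Hence $L_m>0.8/\pi$ for large $m$.

To approach the upper bound we need to exclude relations of arbitrary length.
We keep the notation of Appendix~D.

\medskip\noindent\textbf{Lemma 2.} \emph{Let the odd prime $\ell$ divide $m$
exactly once. There is a set $\mathcal J'\subseteq\mathcal J$ with
$|\mathcal J\setminus\mathcal J'|\leq n\,d(n)/\ell$ such that $1$ and the
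$v_j$, $j\in\mathcal J'$, are linearly independent over $\mathbb Q$. If
$m=\ell$, one can take $\mathcal J'=\mathcal J$.}

\medskip\noindent\emph{Proof.} Embed the algebraic numbers in an algebraic
closure of the $\ell$-adic field $\mathbb Q_\ell$, with
$\operatorname{ord}\ell=1$. Since $\ell\nmid n$, the $n$th roots of unity
$\zeta$ generate an unramified extension $\mathbb K$. Choose $u$ with
$u^n=-m$. Then $\operatorname{ord}u=1/n$, so $1,u,\dots,u^{n-1}$ are linearly
independent over $\mathbb K$.

\emph{Step 1: series for the stationary values.} With $y=q+q^{-1}$, the
equation $P(y)=0$ becomes $q^n=-m(1-q^{2m})/(1-q^2)$. Let
$q(w)\in w+w^3\mathbb Z_\ell[[w^2]]$ be the power series solution of
\[
q=w\Big(\frac{1-q^{2m}}{1-q^2}\Big)^{1/n}.
\]
It converges at $w=\zeta u$. The resulting values of $y$ have the distinct
leading terms $(\zeta u)^{-1}$, so they are all $n$ roots of $P$. At a root,
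$2v=y+q^m+q^{-m}$ and $m(q^{-m}-q^m)=q-q^{-1}$. The numbers
$2v_1,\dots,2v_n$ are thus, in some order, the values $V(\zeta u)$ of
\[
V(w)=\frac{n\,q(w)^{-1}+(n+2)\,q(w)}m+2q(w)^m=\sum_{s\geq-1}b_sw^s .
\]
All coefficients satisfy $\operatorname{ord}b_s\geq-1$, and $b_{-1}=n/m$.

The term $2q^m$ has coefficients in $\mathbb Z_\ell$ and affects only
$s\geq m$. The fraction is odd in $w$. Let $s=2k-1$ with $1\leq s<2n$, and put
$\alpha=s/n$. By Lagrange inversion, the coefficient of $w^s$ in the fraction
is
\begin{align}
\frac1{ms}[q^{s-1}]\,\big(n+2-nq^{-2}\big)(1-q^2)^{-\alpha}
&=\frac1{ms}\Big[(n+2)\frac{(\alpha)_{k-1}}{(k-1)!}
-n\frac{(\alpha)_k}{k!}\Big]\nonumber\\
&=\frac1{sk}\,\frac{(\alpha)_{k-1}}{(k-1)!}.\label{coef}
\end{align}
Here $(\alpha)_k$ is the rising factorial. The factor $1-q^{2m}$ does not
contribute at these orders, and the last equality uses
$(n+2)k-n(\alpha+k-1)=m$.

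\emph{Step 2: nonvanishing.} For a residue $a$ modulo $n$, put
$V_a=\sum_{s\equiv a}b_su^s\in u^a\mathbb Q_\ell$. The first term of $V_{-1}$
has order $-1-1/n$, which is smaller than that of all the others. So
$V_{-1}\neq0$.

Now let $g$ be an odd divisor of $n$ with $1<g<\ell$. Then $g<n-1$, and $V_g$
consists of the terms $s=g,g+n,g+2n,\dots$
\begin{itemize}
\item For $s=g$ we have $\alpha\equiv-g\pmod\ell$. Every factor in
Eq.~(\ref{coef}) is then a unit, and the term has order $g/n<1$.
\item For $s=g+n$ we have $b_s\in\mathbb Z_\ell$. This is clear if $s$ is
even. If $s$ is odd, then $s\equiv g-1$ and $2k\equiv g\pmod\ell$ are units,
and $(\alpha)_{k-1}/(k-1)!\in\mathbb Z_\ell$. The term has order greater
than~$1$.
\item For $s\geq g+2n$ the order is at least $s/n-1>1$.
\end{itemize}
Hence $V_g\neq0$.

\emph{Step 3: counting relations.} Suppose that
$\sum_\zeta r_\zeta V(\zeta u)\in\mathbb Q$ with rational $r_\zeta$. This sum
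equals $\sum_a\hat r(a)V_a$, where
$\hat r(a)=\sum_\zeta r_\zeta\zeta^a\in\mathbb K$. Independence of the powers
of $u$ forces $\hat r(-1)=0$ and $\hat r(g)=0$ for every $g$ in Step~2.

Call $a$ good if $\gcd(a,n)$ is odd and smaller than $\ell$. Since the
$r_\zeta$ are rational, conjugation in the cyclotomic field gives
$\hat r(a)=0$ for every good $a$. These are independent linear conditions on
$r$. The span of $v_1,\dots,v_n$ in $\mathbb R/\mathbb Q$, which is also the
span of the $v_j$ with $j\in\mathcal J$, therefore has dimension at least the
number of good residues.

Exactly $|\mathcal J|$ residues have odd $\gcd(a,n)$. At most
$\sum_{g\mid n,\,g>\ell}n/g\leq n\,d(n)/\ell$ of them are not good. If
$m=\ell$, all of them are good. Choosing a basis among the $v_j$,
$j\in\mathcal J$, proves the lemma. \hfill$\square$

\medskip
Since $v_0=2$, Lemma~2 and Kronecker's theorem provide values of $x$ for which
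all the phases $\varphi_j$ with $j\in\mathcal J'\cup\{0\}$ are arbitrarily
close to $0$ modulo $2\pi$. The symmetries $j\mapsto2m-j$ and, for odd $m$,
$j\mapsto m-j$ align the partner terms as well.

If $m$ is an odd prime, this aligns all $2m$ terms of $S$, and Eq.~(\ref{sup})
gives Eq.~(\ref{prime}). In general at most $1+4n\,d(n)/\ell$ terms are left
over, each of size $O(1/m)$. Thus
\[
\sup_x|S(x)|\geq\sum_ja_j-C\,d(n)/\ell ,
\]
which together with Eq.~(\ref{Gamma}) proves Eq.~(\ref{envelope}).

Finally, fix $\varepsilon>0$. By Dickman's theorem, the integers $m$ that have
a prime factor $\ell>m^\varepsilon$ possess a density, and this density tends
to one as $\varepsilon\to0$~\cite{Ten}. Those divisible by the square of such
a prime have density zero. For the others, $d(n)=n^{o(1)}$ implies that the
error in Eq.~(\ref{envelope}) tends to zero. Hence the set
$\{m:|L_m-1/\pi|>\delta\}$ has density zero for every $\delta>0$. This is
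equivalent to convergence along a set of density one.

\end{document}
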